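\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\OPT}{OPT}

\title{Noncommutative Determinants Need Exponential Size\\
to Express Weighted Matching}
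\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that weighted perfect matching in general graphs has no small
noncommutative analogue of the Tutte matrix. Let $A$ be an $s\times s$ symbolic
matrix in at most $n^{n/50}$ variables over a field of characteristic zero. If
the perfect matching polytope of $K_n$ is an affine image of the noncommutative
Newton polytope of $A$, then $s\ge 2^{\Omega(n)}$. The bound is optimal up to
the constant in the exponent. It holds even if the image only has to agree with
the matching polytope near one vertex.

It follows that no linear substitution of costs turns weighted matching into a
subexponential-size instance of weighted noncommutative rank, even for edge
weights in $\{-1,0,1\}$. We also give a negative answer, for maps of rank two
and with arbitrary projections allowed, to the question of Garg, Gurvits,
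Oliveira, and Wigderson (GAFA 2018) on representing the matching polytope as a
Brascamp--Lieb polytope. Their question remains open for maps of higher rank.

The proof uses an isolating weight to describe each tangent cone of a
noncommutative Newton polytope by traces of words over a small alphabet.
\end{abstract}

\newpage
\section{Introduction}

A \emph{symbolic matrix} of size $s$ over a field $\F$ is an expression
\[
  A=x_1A_1+\dots+x_mA_m,\qquad A_1,\dots,A_m\in\F^{s\times s}.
\]
Symbolic matrices encode several basic problems of combinatorial optimization.
Coefficients of rank one give bipartite matching and linear matroid
intersection~\cite{Edm67}. The skew-symmetric Tutte matrix gives matching in
general graphs~\cite{Tut47}. Weights fit in naturally: after the substitution
$x_j\mapsto t^{c_j}x_j$, the degree in $t$ of $\det A$ is the maximum of the
linear function $c$ over the Newton polytope of $\det A$. For the Tutte matrix
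of $K_n$, with $n$ even, this Newton polytope is twice the \emph{perfect
matching polytope}
\[
  P_n:=\conv\{\chi^M : M\text{ is a perfect matching of }K_n\}.
\]
The randomized parallel algorithms for matching rest on this
encoding~\cite{Lov79,MVV87}.

\paragraph*{Noncommutative rank}
No deterministic polynomial-time test for $\det A\ne0$ is known. The problem
becomes easier when the variables do not commute, that is, when matrices may be
substituted for them. The resulting \emph{noncommutative rank} is computable in
deterministic polynomial time, by operator scaling~\cite{GGOW20} or by algebraic
methods~\cite{IQS18}. Hirai~\cite{Hir19} studied the weighted version, which
asks for the degree of a Dieudonn\'e determinant. Hirai and Ikeda~\cite{HI22}
solved it in polynomial time and showed that it is linear optimization over the
following polytope.

\begin{definition}[Noncommutative Newton polytope~\cite{HI22}]\label{def:nc}
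For $d\ge1$, let $X_1,\dots,X_m$ be $d\times d$ matrices of distinct commuting
variables, and put
\[
  f_d(X_1,\dots,X_m):=\det\Bigl(\sum_{j=1}^m A_j\otimes X_j\Bigr).
\]
The \emph{multidegree} of a monomial is the vector in $\Z^m$ whose $j$th entry
is its degree in the entries of $X_j$. Let $D_d(A)$ be the set of multidegrees
of the monomials of $f_d$. The \emph{noncommutative Newton polytope} of $A$ is
\[
  \cN(A):=\conv\Bigl(\bigcup_{d\ge1}\tfrac1d D_d(A)\Bigr).
\]
\end{definition}

For $c\in\Z^m$ we write $\Delta_A(c):=\max_{y\in\cN(A)}\ip cy$. This is the
degree of the Dieudonn\'e determinant of $\sum_jt^{c_j}x_jA_j$.

Recently, Chatterjee, Ghosh, Gurjar, Raj, and Thierauf~\cite{CGGRT26} placed
bipartite matching and noncommutative rank in NC; see also Kopparty and
Saraf~\cite{KS26}. For general graphs, the algorithm of Svensson and
Tarnawski~\cite{ST17} uses quasipolynomially many processors, and to our
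knowledge membership in NC is open. The Tutte matrix does not carry the new
methods over. For two disjoint triangles it is singular, but it has full
noncommutative rank. This leaves open whether some other matrix of polynomial
size, perhaps with auxiliary variables and coefficients of large rank, plays the
role of the Tutte matrix in the noncommutative setting. For weighted matching
the question reads as follows.
\begin{quote}
\emph{Is $P_n$ an affine image of $\cN(A)$ for a symbolic matrix $A$ whose size
and number of variables are polynomial in $n$?}
\end{quote}

\paragraph*{Brascamp--Lieb polytopes}
Given surjective linear maps $B_j\colon\R^s\to\R^{r_j}$ for $j\in[m]$, the
\emph{Brascamp--Lieb polytope}~\cite{BCCT08} is
\[
  \BL(B):=\Bigl\{p\in\R_{\ge0}^m:\ \sum_jp_jr_j=s,\quad
  \sum_jp_j\dim(B_jV)\ge\dim V\text{ for every subspace }V\subseteq\R^s\Bigr\}.
\]
Garg, Gurvits, Oliveira, and Wigderson~\cite{GGOW18} studied these polytopes
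through operator scaling. They showed that linear matroid intersection is
captured by them, and asked whether matching in general graphs is too. When
every $r_j$ equals two, the polytope is a noncommutative Newton polytope up to
scaling, and linear optimization over it takes polynomial
time~\cite{FSG23,OS23,HIOS25}. This class contains the fractional perfect
matching polytope of every graph.

\paragraph*{Lower bounds for formulations of matching}
Yannakakis~\cite{Yan91} proved that symmetric linear programs for $P_n$ have
exponential size, and Rothvoss~\cite{Rot17} removed the symmetry assumption.
Fiorini and Pashkovich~\cite{FP15} gave exponential lower bounds for
formulations by uncapacitated flows. These results do not answer the question
above. Noncommutative Newton polytopes include the base polytopes of all linear
matroids, and they are not known to have small linear formulations.

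\subsection{Main Results}

We answer the question in the negative. No symmetry is assumed, and the ranks
and entries of the coefficient matrices are unrestricted.

\begin{theorem}\label{thm:main}
Let $n$ be a sufficiently large even integer, and let $A$ be a symbolic matrix
of size $s$ in $m\le n^{n/50}$ variables over a field of characteristic zero.
If $\pi(\cN(A))=P_n$ for some affine map $\pi$, then
\[
  s\ge 2^{n/200}.
\]
The same bound holds if, for one perfect matching $M$, the polytope
$\pi(\cN(A))$ contains $\chi^M$ and has the same tangent cone at $\chi^M$ as
$P_n$.
\end{theorem}

Both exponents are optimal up to constant factors. With one variable for each
perfect matching, size $s=1$ suffices, since $\cN(A)$ is then a simplex. There
is also a formulation with $s\le2^n$ and $m\le n2^n$, which we give at the end
of Section~\ref{sec:main}.

The second statement of the theorem has no counterpart for linear programs.
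Ventura and Eisenbrand~\cite{VE03} showed that the tangent cones of $P_n$ have
linear formulations of polynomial size.

Our first consequence concerns reductions. Let $E$ be the edge set of $K_n$, and
let $\OPT(w)$ be the maximum weight of a perfect matching under $w\in\Z^E$.

\begin{corollary}\label{cor:weights}
Let $n$ and $A$ be as in the first sentence of Theorem~\ref{thm:main}. Suppose
that there are linear maps $C\colon\Z^E\to\Z^m$ and $\ell\colon\R^E\to\R$, and a
real $\kappa>0$, such that
\[
  \Delta_A(Cw)=\kappa\cdot\OPT(w)+\ell(w)
  \qquad\text{for every }w\in\{-1,0,1\}^E.
\]
Then $s\ge2^{n/200}$.
\end{corollary}

With the ordinary determinant in place of $\Delta_A$, the Tutte matrix achieves
this identity with $s=n$. So there is an exponential gap between commutative and
noncommutative determinants as formulations of a weighted problem.

Our second consequence concerns the question of~\cite{GGOW18}.

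\begin{corollary}\label{cor:BL}
Let $n$ be a sufficiently large even integer, and let
$B_1,\dots,B_m\colon\R^s\to\R^2$ be surjective linear maps with $m\le n^{n/50}$.
If $P_n$ is an affine image of $\BL(B)$, then $s\ge2^{n/200}$.
\end{corollary}

\paragraph{What is not proved.}
We do not settle the question of~\cite{GGOW18} for maps of rank three or more.
We also do not exclude adaptive reductions from matching to noncommutative rank,
or formulations of the unweighted problem alone. The proof uses characteristic
zero when it expresses determinants through traces.

\subsection{Proof Idea}

The proof examines a single vertex. We first show that the tangent cone at a
vertex of $\cN(A)$ is generated by the following kind of object.

\begin{definition}\label{def:automaton}
A \emph{trace automaton} of width $S$ is a set of \emph{letters}. Each letter
consists of a matrix in $\F^{S\times S}$ and a \emph{weight} in a fixed real
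vector space. A \emph{word} is a finite sequence of letters. Its matrix is the
product of their matrices, and its weight is the sum of their weights. The empty
word has the identity matrix and weight zero. A word is \emph{live} if its
matrix has nonzero trace.
\end{definition}

The number of letters may be infinite. What matters is the number of distinct
weights among them.

\begin{theorem}\label{thm:automaton}
Let $A$ be a symbolic matrix of size $s$ in $m$ variables over a field of
characteristic zero, and let $y$ be a vertex of $\cN(A)$. There is a trace
automaton of width $s^2$, whose letters have at most $ms^4$ distinct weights in
$\Z^m$, such that the tangent cone of $\cN(A)$ at $y$ is the conic hull of the
weights of the live words.
\end{theorem}

To prove Theorem~\ref{thm:automaton}, we substitute matrices for the variables
so that the term of the determinant belonging to $y$ survives. A weight vector
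that isolates $y$ lets us expand the inverse matrix as a Laurent series, and the
coefficients of this series give the letters. We keep only a minimum-weight
basis of the coefficients, an idea taken from the basis isolation of Agrawal,
Gurjar, Korwar, and Saxena~\cite{AGKS15}. The statement is in the spirit of the
local description of quiver moduli by traces of cycles~\cite{LP90,AL03}, but the
proof does not use that theory.

It remains to bound the width of a trace automaton for the tangent cone of $P_n$
at $\chi^M$. Every $M$-alternating cycle must be represented by a live word. As
in Nisan's lower bound for noncommutative branching programs~\cite{Nis91}, we
cut these words into prefixes and suffixes and recombine them. The difficulty is
that a word may wind around its cycle many times and in any order. Moreover,
after projection, a letter may have an arbitrary dense weight.

We handle this with the rank bound for fooling sets of Dietzfelbinger,
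Hromkovi\v{c}, and Schnitger~\cite{DHS96}. It yields a short list of reference
prefixes such that every prefix weight differs from a reference weight in few
coordinates. For a typical cycle, this difference changes in few coordinates
with each letter. Hence at some moment it is nonzero on about half of the cycle
and zero on the rest.

We then pair up the edges of the cycle by a reflection, so that many pairs have
one zero and one nonzero coordinate. Each pair can be rewired independently,
which gives exponentially many alternating cycles. The odd-set inequalities
force the two coordinates of a rewired pair to agree whenever two of these
cycles can be recombined. Thus exponentially many of them cannot be recombined,
and the width is exponential.

\section{Preliminaries and Notation}

Throughout, $\F$ has characteristic zero. For $\gamma\in\Z^m$ we write
$t^\gamma=t_1^{\gamma_1}\cdots t_m^{\gamma_m}$. The standard basis of $\Z^m$ is
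$e_1,\dots,e_m$.

\paragraph*{Polytopes and polynomials}
The conic hull $\cone(X)$ is the set of finite nonnegative combinations of
vectors of $X$. The \emph{tangent cone} of a polytope $Q$ at a point $z\in Q$ is
$\cone(Q-z)$. It is closed, and it contains no line if and only if $z$ is a
vertex. The Newton polytope of a Laurent polynomial is the convex hull of its
exponents. The Newton polytope of a product of nonzero Laurent polynomials is
the Minkowski sum of the Newton polytopes of the factors.

\paragraph*{Newton's identities}
Let $G$ be a square matrix. Each $\tr(G^k)$ is a polynomial with integer
coefficients in the coefficients of the characteristic polynomial of $G$.
Conversely, $\det G$ is a polynomial with rational coefficients in the traces
$\tr(G^k)$, $k\ge1$.

\paragraph*{The matching cone}
For a vertex set $U$ of $K_n$, let $\delta(U)$ be the set of edges with exactly
one end in $U$. For $g\in\R^E$ and $H\subseteq E$, put $g(H)=\sum_{e\in H}g_e$.
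Edmonds~\cite{Edm65} proved that $P_n$ is described by
\begin{equation}\label{eq:edmonds}
  x\ge0,\qquad x(\delta(v))=1\text{ for every vertex }v,\qquad
  x(\delta(U))\ge1\text{ for every }U\text{ of odd size}.
\end{equation}
For a perfect matching $M$, let $K_M$ be the cone of all $g\in\R^E$ such that
\begin{enumerate}
\item $g_e\ge0$ for every $e\notin M$;
\item $g(\delta(v))=0$ for every vertex $v$;
\item $g(\delta(U))\ge0$ for every $U$ of odd size with $|\delta(U)\cap M|=1$.
\end{enumerate}
These come from the constraints of \eqref{eq:edmonds} that are tight at
$\chi^M$. Hence $K_M$ is the tangent cone of $P_n$ at $\chi^M$. Once $M$ is
fixed, the \emph{support} of a vector ignores the edges of $M$:
\[
  \supp(g):=\{e\in E\setminus M: g_e\ne0\}.
\]
The odd-set inequalities enter the lower bound through the next lemma.

\begin{lemma}\label{lem:square}
Let $U$ be a union of edges of $M$. Let $a,b\notin U$ and $c,d\in U$ be four
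distinct vertices. If $g\in K_M$ and
$\supp(g)\cap\delta(U)\subseteq\{ac,ad,bc,bd\}$, then $g_{ac}=g_{bd}$.
\end{lemma}
\begin{proof}
No edge of $M$ lies in $\delta(U)$, so $g(\delta(U))=g_{ac}+g_{ad}+g_{bc}+g_{bd}$.
For any vertex $v$, the set $U\triangle\{v\}$ has odd size, and exactly one edge
of $M$ leaves it. Therefore
\[
  0\le g(\delta(U\triangle\{v\}))
   =g(\delta(U))+g(\delta(v))-2g(\delta(U)\cap\delta(v)).
\]
Since $g(\delta(v))=0$, we get $g(\delta(U)\cap\delta(v))\le g(\delta(U))/2$.
The left sides for $v=a$ and $v=b$ add up to $g(\delta(U))$, so they are equal.
The same holds for $v=c$ and $v=d$. Thus
\[
  g_{ac}+g_{ad}=g_{bc}+g_{bd}\qquad\text{and}\qquad
  g_{ac}+g_{bc}=g_{ad}+g_{bd}.
\]
Adding the two equations proves the lemma.
\end{proof}

\subsection{One Substitution Size Suffices}

Let $\mathcal I$ be the ring of polynomial functions on $m$-tuples of
$s\times s$ matrices over $\overline\F$ that are invariant under simultaneous
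left and right multiplication by $\mathrm{SL}_s\times\mathrm{SL}_s$. The
\emph{null cone} is the set of tuples at which every homogeneous invariant of
positive degree vanishes. The coefficient in $f_d$ of a monomial of multidegree
$\mu$, viewed as a function of $(A_1,\dots,A_m)$, lies in $\mathcal I$. It is
homogeneous of degree $\mu_j$ in $A_j$.

We use two known facts. First, by Derksen and Makam~\cite{DM17}, the common zero
set of the coefficients of $f_s$ is the null cone. Second, by a theorem of
Hilbert (see~\cite{DK15}), $\mathcal I$ is integral over any subalgebra
generated by homogeneous invariants whose common zero set is the null cone. They
have the following standard consequence.

\begin{lemma}\label{lem:oneblowup}
We have $\cN(A)=\conv\bigl(\frac1sD_s(A)\bigr)$. In particular, $\cN(A)$ is a
polytope.
\end{lemma}
\begin{proof}
Let $\mu\in D_d(A)$, and let $h\in\mathcal I$ be a coefficient of $f_d$ of
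multidegree $\mu$ with $h(A)\ne0$. By the two facts, there is a relation
\[
  h^k+h_1h^{k-1}+\dots+h_k=0
\]
in which each $h_i$ is a polynomial in the coefficients of $f_s$. By taking
multihomogeneous components, we may assume that $h_i$ is a linear combination of
products of multidegree $i\mu$. Since $h(A)\ne0$, some $h_i(A)$ is nonzero.
Hence $i\mu=\mu^{(1)}+\dots+\mu^{(r)}$ with every $\mu^{(l)}\in D_s(A)$.
Comparing coordinate sums gives $ids=rs^2$. Thus $\mu/d$ is the average of the
points $\mu^{(l)}/s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:automaton}}\label{sec:automaton}

Let $K=\cone(\cN(A)-y)$. By Lemma~\ref{lem:oneblowup}, $sy\in D_s(A)$. Since
$\F$ is infinite, there are matrices $X_1^0,\dots,X_m^0\in\F^{s\times s}$ at
which every nonzero multihomogeneous component of $f_s$ takes a nonzero value.
Put
\[
  L(t):=\sum_{j=1}^m t_j\,A_j\otimes X_j^0 .
\]
This matrix has size $s^2$. The Newton polytope of $\det L$ is $s\cN(A)$, and
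\begin{equation}\label{eq:detL}
  \det L=\beta\,t^{sy}(1-h),
\end{equation}
where $\beta\in\F\setminus\{0\}$ and all exponents of the Laurent polynomial $h$
lie in $K\setminus\{0\}$.

Call $w\in\R^m$ \emph{isolating} if its coordinates are linearly independent
over $\Q$ and $y$ is the unique minimizer of $\ip w\cdot$ on $\cN(A)$. The
second condition defines the interior of the dual cone of $K$, which is nonempty
because $y$ is a vertex. Hence the isolating vectors are dense in the dual cone,
and
\begin{equation}\label{eq:dual}
  K=\{\gamma\in\R^m:\ip w\gamma\ge0\text{ for every isolating }w\}.
\end{equation}

For an isolating $w$, let $\F_w$ be the set of formal series
$\sum_{\gamma\in\Z^m}c_\gamma t^\gamma$ over $\F$ that have, for every real $b$,
only finitely many terms with $\ip w\gamma\le b$. Distinct exponents have
distinct values $\ip w\gamma$, so every nonzero series has a unique lowest term.
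It follows that $\F_w$ is a field. Its valuation $\val_w$ sends a series to the
least value of $\ip w\gamma$ among its terms.

By \eqref{eq:detL}, we can expand
\begin{equation}\label{eq:inverse}
  L^{-1}=\beta^{-1}t^{-sy}\adj(L)\sum_{k\ge0}h^k
  =\sum_{\gamma\in\Z^m}t^\gamma Z_\gamma,
  \qquad Z_\gamma\in\F^{s^2\times s^2}.
\end{equation}
This expansion is valid over every $\F_w$, and the matrices $Z_\gamma$ do not
depend on $w$.

We begin with an alphabet that is too large. For each $\gamma\in\Z^m$,
$j\in[m]$, and $Y\in\F^{s\times s}$, let $(\gamma,j,Y)$ be the letter with
\[
  \text{matrix }Z_\gamma(A_j\otimes Y)\qquad\text{and}\qquad
  \text{weight }\gamma+e_j .
\]

\begin{lemma}\label{lem:sound}
The weight of every live word over these letters lies in $K$.
\end{lemma}
\begin{proof}
This is clear for the empty word. Let
$(\gamma_1,j_1,Y_1),\dots,(\gamma_r,j_r,Y_r)$ be a live word of weight $\omega$,
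with $r\ge1$. Fix an isolating $w$. Let
$\tau_1,\dots,\tau_r\in(\F\setminus\{0\})^m$ be vectors to be chosen later, and
put
\[
  L_i:=L(\tau_{i,1}t_1,\dots,\tau_{i,m}t_m),\qquad
  W_i:=t_{j_i}A_{j_i}\otimes Y_i .
\]
Let $\Lambda=\diag(L_1,\dots,L_r)$. Let $W$ be the block matrix with $W_i$ in
position $(i,i+1)$, indices taken modulo $r$, and with zeros elsewhere.

Let $\varepsilon$ be a new variable. After a simultaneous permutation of rows
and columns, $\Lambda+\varepsilon W$ has the form $\sum_jt_jA_j\otimes X_j$,
where the $X_j$ are $rs\times rs$ matrices over $\F[\varepsilon]$. By
Definition~\ref{def:nc}, all exponents of $t$ in $\det(\Lambda+\varepsilon W)$
lie in $rs\cN(A)$. Hence the coefficient of each power of $\varepsilon$ has
valuation at least $rs\ip wy$. By \eqref{eq:detL}, this number equals
$\val_w(\det\Lambda)$. So all coefficients of $\det(I+\varepsilon\Lambda^{-1}W)$
have nonnegative valuation. By Newton's identities, the same is true of
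\[
  \tr\bigl((\Lambda^{-1}W)^r\bigr)=r\cdot\tr(L_1^{-1}W_1\cdots L_r^{-1}W_r).
\]

By \eqref{eq:inverse}, the coefficient of $t^\omega$ in
$\tr(L_1^{-1}W_1\cdots L_r^{-1}W_r)$ is
\[
  \sum_{\eta_1+\dots+\eta_r=\gamma_1+\dots+\gamma_r}
  \tau_1^{\eta_1}\cdots\tau_r^{\eta_r}\,
  \tr\bigl(Z_{\eta_1}(A_{j_1}\otimes Y_1)\cdots Z_{\eta_r}(A_{j_r}\otimes Y_r)\bigr).
\]
This sum has finitely many nonzero terms, so it is a Laurent polynomial in the
entries of $\tau_1,\dots,\tau_r$. Different tuples $(\eta_1,\dots,\eta_r)$ give
different monomials. The tuple $(\gamma_1,\dots,\gamma_r)$ has a nonzero
coefficient because the word is live. We can therefore choose the $\tau_i$ so
that the sum is nonzero. It follows that $\ip w\omega\ge0$. Since $w$ was
arbitrary, \eqref{eq:dual} gives $\omega\in K$.
\end{proof}

We now reduce the number of weights. Fix one isolating $w$, and list the
exponents $\gamma$ with $Z_\gamma\ne0$ in increasing order of $\ip w\gamma$. Let
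$\Gamma$ consist of those $\gamma$ for which $Z_\gamma$ is not in the
$\F$-linear span of the earlier coefficients. Then $|\Gamma|\le s^4$. Define the
truncated inverse
\[
  J:=\sum_{\gamma\in\Gamma}t^\gamma Z_\gamma .
\]

\begin{lemma}\label{lem:truncate}
The monomial $t^{-sy}$ has a nonzero coefficient in $\det J$.
\end{lemma}
\begin{proof}
Every $Z_\eta$ with $\eta\notin\Gamma$ is a linear combination of matrices
$Z_\gamma$ with $\gamma\in\Gamma$ and $\ip w\gamma<\ip w\eta$. Substituting
these combinations into \eqref{eq:inverse} gives
\[
  L^{-1}=\sum_{\gamma\in\Gamma}u_\gamma t^\gamma Z_\gamma,
  \qquad u_\gamma\in\F_w,\quad \val_w(u_\gamma-1)>0 .
\]
Introduce variables $z_\gamma$ for $\gamma\in\Gamma$, and consider the matrix
\begin{equation}\label{eq:G}
  G(z):=\Bigl(\sum_{\gamma\in\Gamma}z_\gamma t^\gamma Z_\gamma\Bigr)L
  =\sum_{\gamma\in\Gamma}\sum_{j=1}^m
   z_\gamma\,t^{\gamma+e_j}Z_\gamma(A_j\otimes X_j^0).
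\end{equation}
Every exponent of $t$ in $\tr(G(z)^k)$ is the weight of a live word. By
Lemma~\ref{lem:sound} and Newton's identities, $\det G(z)$ is a polynomial in
$z$ whose coefficients have nonnegative valuation. Consequently,
\[
  \val_w\bigl(\det G(u)-\det G(1,\dots,1)\bigr)>0 .
\]
Here $G(u)=I$ and $G(1,\dots,1)=JL$. Hence $\val_w(\det(JL))=0$, and
\eqref{eq:detL} gives $\val_w(\det J)=-s\ip wy$. Since $\ip w\cdot$ is injective
on $\Z^m$, the lowest term of $\det J$ has exponent $-sy$.
\end{proof}

Take the automaton consisting of the letters $(\gamma,j,Y)$ with
$\gamma\in\Gamma$. It has width $s^2$ and at most $ms^4$ distinct weights. Let
$K'$ be the conic hull of the weights of its live words. Lemma~\ref{lem:sound}
gives $K'\subseteq K$.

For the reverse inclusion, set every $z_\gamma=1$ in \eqref{eq:G}. All exponents
of $\tr((JL)^k)$ lie in $K'$. By Newton's identities, so do all exponents of
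$\det(JL)$. As $K'$ is convex, it contains the Newton polytope of
$\det J\cdot\det L$. By Lemma~\ref{lem:truncate}, this polytope contains
$-sy+s\cN(A)$. Therefore $K\subseteq K'$, which proves
Theorem~\ref{thm:automaton}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we prove a lower bound for trace automata that generate $K_M$,
and then combine it with Theorem~\ref{thm:automaton}. We first define the
alternating cycles used in the argument.

\paragraph*{Tours}
Fix a perfect matching $M$ of $K_n$, and write $\bar v$ for the vertex matched
to $v$. Let $q=2r+1$ be the largest odd integer that is at most $n/2$. Choose
$q$ edges of $M$ and call them \emph{cells}.

An \emph{arrangement} is a sequence $x=(x_1,\dots,x_q)$ that contains exactly
one vertex of each cell. Its \emph{links} are the edges
\[
  l_p=\{\bar x_p,x_{p+1}\},\qquad p\in[q],
\]
with indices taken modulo $q$. The set $T(x)=\{l_1,\dots,l_q\}$ is called a
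\emph{tour}. Together with the cells, it forms an $M$-alternating cycle of
length $2q$. Each tour arises from exactly $2q$ arrangements, obtained by
choosing a first cell and a direction. So there are $2^{q-1}(q-1)!$ tours.

For a tour $T$, let $g^T\in\R^E$ be $1$ on $T$, $-1$ on the cells, and $0$
elsewhere. Then $\chi^M+g^T$ is the incidence vector of a perfect matching, and
so $g^T\in K_M$.

\paragraph*{Gaps and switches}
For $p\in[r]$, the $p$th \emph{gap} of $x$ is the pair of links
$\{l_p,l_{q-p}\}$. Let $U_p$ be the union of the cells in positions
$p+1,\dots,q-p$. The links that leave $U_p$ are exactly the two links of the
$p$th gap. The $p$th \emph{switch} traverses these cells backwards:
\[
  (x_1,\dots,x_q)\longmapsto
  (x_1,\dots,x_p,\ \bar x_{q-p},\dots,\bar x_{p+1},\ x_{q-p+1},\dots,x_q).
\]
Put $a=\bar x_p$, $b=x_{q-p+1}$, $c=x_{p+1}$, and $d=\bar x_{q-p}$. These are
four distinct vertices, with $a,b\notin U_p$ and $c,d\in U_p$. The switch
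replaces the $p$th gap $\{ac,bd\}$ by $\{ad,bc\}$. It preserves every other gap
as an unordered pair of edges, and it preserves all the sets $U_1,\dots,U_r$.

Let $\iota_i$ be the involution that exchanges positions $i$ and $q+1-i$ and
replaces the vertices in these positions by their partners. For $i=r+1$, it just
replaces the middle vertex by its partner. The maps $\iota_2,\dots,\iota_{r+1}$
commute, and the $p$th switch is $\iota_{p+1}\cdots\iota_{r+1}$. The switches
therefore partition the arrangements into \emph{orbits} of size $2^r$. A member
of an orbit is specified by choosing one of two possibilities for each gap.

\begin{lemma}\label{lem:lower}
Let $n$ be a sufficiently large even integer. Consider a trace automaton of
width $S$ whose letters have $R\le n^{n/45}$ distinct weights in $\R^E$. Suppose
that
\begin{enumerate}
\item[(a)] the weight of every live word lies in $K_M$, and
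\item[(b)] for every tour $T$, some live word has weight $k_Tg^T$ with $k_T>0$.
\end{enumerate}
Then $S\ge2^{n/100}$.
\end{lemma}

\begin{proof}
Assume that $S<2^{n/100}$. For every tour $T$, fix a word as in (b).

A \emph{split} $\sigma$ consists of a tour $T_\sigma$ and a division of its word
into a prefix and a suffix, either of which may be empty. Let $G_\sigma$ and
$H_\sigma$ be the matrices of the prefix and the suffix, and let $\alpha_\sigma$
and $\beta_\sigma$ be their weights. Two splits $\sigma,\sigma'$ are
\emph{compatible} if
\[
  \tr(G_\sigma H_{\sigma'})\ne0\qquad\text{and}\qquad
  \tr(G_{\sigma'}H_\sigma)\ne0 .
\]
Every split is compatible with itself.

\begin{claim}\label{cl:fooling}
A set of pairwise incompatible splits has at most $S^4$ members.
\end{claim}
\begin{proof}
Index the rows and columns of the matrix
$\bigl(\tr(G_\sigma H_{\sigma'})\bigr)_{\sigma,\sigma'}$ by the set. This matrix
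has rank at most $S^2$. Its entrywise product with its transpose therefore has
rank at most $S^4$. That product is diagonal with nonzero diagonal entries.
\end{proof}

\begin{claim}\label{cl:difference}
If $\sigma$ and $\sigma'$ are compatible, then $\alpha_\sigma-\alpha_{\sigma'}$
is the difference of two vectors of $K_M$ whose supports are contained in
$T_\sigma\cup T_{\sigma'}$.
\end{claim}
\begin{proof}
Write $T=T_\sigma$ and $T'=T_{\sigma'}$. By (a), both
$\alpha_\sigma+\beta_{\sigma'}$ and $\alpha_{\sigma'}+\beta_\sigma$ lie in
$K_M$. In particular, they are nonnegative outside $M$. Their sum is
$k_Tg^T+k_{T'}g^{T'}$, so each has its support in $T\cup T'$. Finally,
$\alpha_\sigma-\alpha_{\sigma'}=(\alpha_\sigma+\beta_{\sigma'})-k_{T'}g^{T'}$.
\end{proof}

Fix a maximal set of pairwise incompatible splits, and call its members
\emph{references}. By Claim~\ref{cl:fooling}, there are at most $S^4$
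references. By maximality, we can assign to every split $\sigma$ a reference
$\rho(\sigma)$ that is compatible with it. Define the \emph{offset} of $\sigma$
to be $u_\sigma:=\alpha_\sigma-\alpha_{\rho(\sigma)}$. By
Claim~\ref{cl:difference},
\begin{equation}\label{eq:offset}
  \supp(u_\sigma)\subseteq T_\sigma\cup T_{\rho(\sigma)} .
\end{equation}

Let $\mathcal L$ be the collection of all edge sets of size at most $3q$ that
have one of the forms
\[
  T_\rho,\qquad \supp(\alpha_\rho),\qquad
  \supp(\lambda+\alpha_\rho-\alpha_{\rho'}),
\]
where $\rho,\rho'$ are references and $\lambda$ is the weight of a letter. Then
\[
  |\mathcal L|\le 2S^4+RS^8\le n^{(1/45+o(1))n}.
\]
Call a tour \emph{good} if it shares at most $q/20$ edges with each member of
$\mathcal L$.

\begin{claim}\label{cl:good}
At least half of all tours are good.
\end{claim}
\begin{proof}
Let $k=\lfloor q/20\rfloor+1$, and consider $k$ edges that lie in some tour.
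Together with the cells, they form $q-k$ vertex-disjoint paths. The tours that
contain these edges correspond to the ways of joining the paths into a cycle, so
there are $2^{q-k-1}(q-k-1)!$ of them. Hence a uniformly random tour contains
any $k$ given edges with probability at most
\[
  \frac1{2^k(q-1)(q-2)\cdots(q-k)}\le q^{-k}.
\]
It therefore shares at least $k$ edges with a given member of $\mathcal L$ with
probability at most
\[
  \binom{3q}{k}q^{-k}\le\frac{3^k}{k!}=n^{-(1/40-o(1))n}.
\]
A union bound over $\mathcal L$ proves the claim.
\end{proof}

Let $x$ be an arrangement, and let $\sigma$ be a split with $T_\sigma=T(x)$. A
gap of $x$ is \emph{mixed} for $\sigma$ if neither of its links lies in
$T_{\rho(\sigma)}$ and $u_\sigma$ vanishes on exactly one of them.

\begin{claim}\label{cl:mixed}
For every good tour $T$, there are an arrangement $x$ and a split $\sigma$ with
$T(x)=T_\sigma=T$ such that at least $q/6$ gaps of $x$ are mixed for $\sigma$.
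\end{claim}
\begin{proof}
Let $\sigma_0,\dots,\sigma_N$ be the splits of $T$ in order of increasing prefix
length. Write $u_i$ and $\rho_i$ for their offsets and references, and put
$\nu_i=|\supp(u_i)\cap T|$.

We have $\alpha_{\rho_0}=-u_0$ and $\alpha_{\rho_N}=k_Tg^T-u_N$. By
\eqref{eq:offset}, each of these vectors has support of size at most $2q$, so
both supports belong to $\mathcal L$. Since $T$ is good,
\[
  \nu_0\le q/20\qquad\text{and}\qquad \nu_N\ge19q/20 .
\]
If $\lambda$ is the weight of the $i$th letter of the word, then
\[
  u_i-u_{i-1}=\lambda+\alpha_{\rho_{i-1}}-\alpha_{\rho_i}.
\]
By \eqref{eq:offset}, the support of this vector lies in
$T\cup T_{\rho_{i-1}}\cup T_{\rho_i}$, so it belongs to $\mathcal L$ as well.
Thus $|\nu_i-\nu_{i-1}|\le q/20$.

Let $i$ be the first index with $\nu_i\ge q/2$, and set $\sigma=\sigma_i$. Then
$\nu_i\le11q/20$. Also $|T\cap T_{\rho_i}|\le q/20$. So $T\setminus T_{\rho_i}$
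has at least $9q/20$ links on which $u_\sigma$ is nonzero, and at least $8q/20$
links on which it is zero. This gives at least $72q^2/400\ge q^2/6$ unordered
pairs that consist of one link of each kind.

Take any arrangement of $T$, with links $l_1,\dots,l_q$. Its cyclic shift by $z$
has the gaps $\{l_{z+p},l_{z-p}\}$ for $p\in[r]$. Since $q$ is odd, every pair
$\{l_j,l_{j'}\}$ of distinct links is a gap of exactly one shift, namely the one
with $2z\equiv j+j'\pmod q$. Hence one of the $q$ shifts has at least $q/6$
mixed gaps.
\end{proof}

For each good tour, \emph{mark} one arrangement $x$ given by
Claim~\ref{cl:mixed}, and denote the accompanying split by $\sigma_x$. By
Claim~\ref{cl:good}, at least a $1/(4q)$ fraction of all arrangements are
marked. So some orbit contains at least $2^r/(4q)$ marked arrangements. Within
this orbit there is a set $\mathcal X$ of marked arrangements, with
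\begin{equation}\label{eq:X}
  |\mathcal X|\ge\frac{2^r}{4qS^4},
\end{equation}
whose splits all have the same reference $\rho$.

\begin{claim}\label{cl:conflict}
Let $x,x'\in\mathcal X$. Suppose that their $p$th gaps differ and that the $p$th
gap of $x$ is mixed for $\sigma_x$. Then $\sigma_x$ and $\sigma_{x'}$ are
incompatible.
\end{claim}
\begin{proof}
Write the $p$th gaps of $x$ and $x'$ as $\{ac,bd\}$ and $\{ad,bc\}$, where
$a,b\notin U_p$ and $c,d\in U_p$. These four edges are the only edges of
$T(x)\cup T(x')$ that leave $U_p$.

Suppose that the splits are compatible. Since they have the same reference,
\[
  u_{\sigma_x}-u_{\sigma_{x'}}=\alpha_{\sigma_x}-\alpha_{\sigma_{x'}} .
\]
Apply Lemma~\ref{lem:square} to each of the two vectors given by
Claim~\ref{cl:difference}. We find that $u_{\sigma_x}-u_{\sigma_{x'}}$ takes the
same value on $ac$ and $bd$.

Neither of these two edges lies in $T(x')$. Neither lies in $T_\rho$, because
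the gap is mixed. By \eqref{eq:offset}, $u_{\sigma_{x'}}$ vanishes on both.
Hence $u_{\sigma_x}$ takes the same value on $ac$ and $bd$. This is impossible,
since it vanishes on exactly one of them.
\end{proof}

By Claim~\ref{cl:conflict}, if $x,x'\in\mathcal X$ have compatible splits, then
$x'$ agrees with $x$ on all of the at least $q/6$ mixed gaps of $x$. For a fixed
$x$, there are at most $2^{r-q/6}$ such $x'$, including $x$ itself. By
\eqref{eq:X}, a greedy choice gives at least $2^{q/6}/(4qS^4)$ pairwise
incompatible splits. Claim~\ref{cl:fooling} now yields
\[
  2^{q/6}\le4qS^8 .
\]
Since $q\ge n/2-1$, we obtain $S\ge2^{n/96-O(\log n)}$. For large $n$, this
contradicts the assumption $S<2^{n/100}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the second statement. Let $Q=\pi(\cN(A))$, and let $\pi_0$
be the linear part of $\pi$. The tangent cone of $Q$ at $\chi^M$ is $K_M$, which
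contains no line. So $\chi^M$ is a vertex of $Q$, and there is a vertex $y$ of
$\cN(A)$ with $\pi(y)=\chi^M$. For this vertex,
\[
  \pi_0\bigl(\cone(\cN(A)-y)\bigr)=\cone(Q-\chi^M)=K_M .
\]
Take the automaton given by Theorem~\ref{thm:automaton} for $y$, and apply
$\pi_0$ to the weights of its letters. The conic hull of the weights of its live
words is now $K_M$. In particular, condition (a) of Lemma~\ref{lem:lower} holds.

To check (b), write $g^T$ as a positive combination of weights of live words.
These weights are nonnegative outside $M$, so their supports lie in $T$. They
also satisfy the degree equations of $K_M$. Hence they vanish on the edges of
$M$ that are not cells, and their values alternate in sign, with constant
absolute value, around the cycle formed by $T$ and the cells. Each of them is
therefore a nonnegative multiple of $g^T$, and at least one is nonzero.

Suppose that $s<2^{n/200}$. For large $n$, the number of distinct weights is
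then at most $ms^4\le n^{n/50}2^{n/50}\le n^{n/45}$. Lemma~\ref{lem:lower} gives
$s^2\ge2^{n/100}$, a contradiction.
\end{proof}

\paragraph*{A matching upper bound}
Form a directed graph whose nodes are the vertex sets of $K_n$ of even size. For
each such set $V$ other than the full set, let $u$ be the least vertex outside
$V$, and add an arc from $V$ to $V\cup\{u,v\}$ for every other $v\notin V$.
Label this arc by the edge $uv$. Add an unlabelled arc from the full set to the
empty set, and an unlabelled loop at every node except these two.

Let $A$ be the adjacency matrix of this graph, with a separate variable for each
arc. Then $s\le2^n$ and $m\le n2^n$. Every point of $\frac1dD_d(A)$ is doubly
stochastic. By Birkhoff's theorem, $\cN(A)$ is the convex hull of the cycle
covers. A cycle cover consists of loops and one cycle through the empty set, and
the label sets of these cycles are exactly the perfect matchings of $K_n$.
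Sending each labelled arc to its label, and each unlabelled arc to zero,
therefore maps $\cN(A)$ onto $P_n$.

\section{Proofs of Corollaries~\ref{cor:weights} and~\ref{cor:BL}}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Identify $\ell$ with a vector in $\R^E$, and let
\[
  Q:=\{\kappa^{-1}(C^{\mathsf T}y-\ell):y\in\cN(A)\}.
\]
By hypothesis, $\max_{x\in Q}\ip wx=\max_{x\in P_n}\ip wx$ for every
$w\in\{-1,0,1\}^E$. The system \eqref{eq:edmonds} can be written as inequalities
whose coefficient vectors lie in $\{-1,0,1\}^E$. Hence $Q\subseteq P_n$.

For every perfect matching $M$, the point $\chi^M$ is the unique maximizer of
$w=\chi^M$ on $P_n$. The same maximum is attained on $Q$, so $\chi^M\in Q$. Thus
$Q=P_n$, and Theorem~\ref{thm:main} applies.
\end{proof}

For the second corollary we use the known description of rank-two
Brascamp--Lieb polytopes. Franks, Soma, and Goemans~\cite{FSG23} identified them
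with the polytopes of perfect fractional linear matroid matchings. Oki and
Soma~\cite{OS23} expressed fractional linear matroid matching through
noncommutative rank. Hirai, Iwamasa, Oki, and Soma~\cite{HIOS25} proved the
weighted version. We use these results in the following form.

\begin{lemma}[\cite{FSG23,OS23,HIOS25}]\label{lem:BL}
Let $B_1,\dots,B_m\colon\R^s\to\R^2$ be surjective, and let $a_j,b_j\in\R^s$ be
the two rows of $B_j$, written as column vectors. Put
$A=\sum_jx_j(a_jb_j^{\mathsf T}-b_ja_j^{\mathsf T})$. If $\BL(B)$ is nonempty,
then
\[
  \Delta_A(c)=2\max_{p\in\BL(B)}\ip cp\qquad\text{for every }c\in\Z^m .
\]
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:BL}]
Let $A$ be the symbolic matrix of Lemma~\ref{lem:BL}. A polytope is determined
by the maxima of the integer linear functions over it, so $\cN(A)=2\BL(B)$.
Hence $P_n$ is an affine image of $\cN(A)$. The matrix $A$ has size $s$ and $m$
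variables, and Theorem~\ref{thm:main} gives $s\ge2^{n/200}$.
\end{proof}

\end{document}
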